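\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\subjclass[2020]{Primary 43A70, Secondary 11L07}
\title{A Short Proof of the $p$-Adic van der Corput Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Van der Corput lemma, $p$-adic, oscillatory integrals}

\begin{abstract}
We deduce Rogers' van der Corput lemma for $p$-adic polynomials from division with remainder and the ultrametric inequality.
\end{abstract}

\maketitle

\section{Introduction}

The basic estimate for oscillatory integrals on the real line originates with J.G. van der Corput \cite{van} (see also \cite{st}). We recall it only for comparison.

\begin{lem}
Let $n\ge2$, and let $f$ be a smooth real function with $|f^{(n)}|\ge\lambda>0$ on $(a,b)$. Then
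$$
\left|\int_a^b e^{if(x)}\,dx\right|\le \frac{C_n}{\lambda^{1/n}},
$$
where $C_n$ depends only on $n$.
\end{lem}

For a polynomial, the resulting bound involves only the degree and the leading coefficient. K.M. Rogers \cite{ro} found the $p$-adic counterpart: if $f$ has degree $n\ge1$ and leading coefficient $a_n$, then
\begin{equation}\label{rogers}
\left|\int_B\chi(f(x))\,dx\right|\le\frac{2p^n}{|a_n|^{1/n}}
\end{equation}
for every ball $B\subset\Q$. He derived this from a finer estimate on the unit ball, which he proved by a double induction resting on four auxiliary lemmas. R. Cluckers \cite{cl} treated analytic phases, with unspecified constants, by inducting on the order of a derivative and summing over shells of all sizes.

These integrals are normalised complete exponential sums, so the subject also descends from the recursive method of L.-K. Hua \cite{hua}. J.H. Loxton and R.C. Vaughan \cite{lv} bounded such sums in terms of the roots of $f'$ in an extension field. J. Wright \cite{wr1,wr2} bounded them using extensions of Hensel's lemma and the structure of sublevel sets. Constants better than those of \cite{ro}, and better than ours, are known from this literature (see \cite[Theorem 9.1]{cg}). The purpose of this note is the simplicity of the proof.

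We will prove \eqref{rogers}, and the two finer estimates of \cite{ro}, by discarding a few balls of a single radius and showing that the integral over the rest is zero. There is no recursion on the integral, and we use neither roots, field extensions nor Hensel's lemma. Small primes need no separate treatment. The balls are found by dividing $f'$ by $x-z$, where $z$ minimises $|f'|$, and repeating with the quotient.

The plan of discarding a small set and finding cancellation elsewhere is classical, and Lemma~\ref{vanish} below is a form of the standard $p$-adic nonstationary phase principle, versions of which are in \cite{cl} and \cite{ro}. A minimum point serves as a substitute for a zero in \cite[Section 2]{cl}, for series with a dominant linear term, and Rogers also recentres at a minimising point. What we add is the combination of this choice with repeated division, as in Newton interpolation, which controls all the Taylor coefficients of $f'$ at once (Lemma~\ref{divide}).

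\section{Background on the $p$-Adic Numbers}

The facts in this section can be found in \cite{ta}. Let $p$ be any prime. The norm on $\Q$ is multiplicative, its nonzero values are the integer powers of $p$, and
$$
|x+y|\le\max\{|x|,|y|\},
$$
with equality when $|x|\ne|y|$. Consequently two balls are either nested or disjoint. For a positive integer $k$ we have $1/k\le|k|\le1$.

Balls $\{x:|x-z|\le\delta\}$ with $\delta>0$ are compact and open, and $\Zp$ denotes the ball $\{x:|x|\le1\}$. We give $\Zp$ Haar measure one. Then $d(tx)=|t|\,dx$, and a ball of radius $\delta$ has measure at most $\delta$.

The standard additive character is $\chi(x)=e^{2\pi i\{x\}}$, where $\{x\}$ is the part of the $p$-adic expansion of $x$ involving negative powers of $p$. It equals $1$ on $\Zp$, and
\begin{equation}\label{orth}
\int_{\Zp}\chi(u/p)\,du=\frac1p\sum_{k=0}^{p-1}e^{2\pi ik/p}=0.
\end{equation}

\section{The $p$-Adic van der Corput Estimates}

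Throughout, $f(x)=a_0+a_1x+\dots+a_nx^n$ is a nonconstant polynomial over $\Q$, and
$$
I=\int_{\Zp}\chi(f(x))\,dx,
$$
so that $|I|\le1$. Everything will follow from the next lemma.

\begin{lem}\label{main}
Suppose that $|ma_m|\ge p^2$ and that $|ma_m|>|ja_j|$ for all $j>m$. Then
$$
|I|\le(m-1)\left(\frac{p^2}{|ma_m|}\right)^{1/m}.
$$
\end{lem}

We first read off the three estimates of \cite[Section 3]{ro}. The passage from each to the next is as in that paper.

\begin{cor}\label{first}
Let $m$ be the largest index for which $|ma_m|=\max_j|ja_j|$. Then
$$
|I|\le\frac{p^m}{|ma_m|^{1/m}}.
$$
\end{cor}

\begin{proof}
If $|ma_m|\le p$, the right side is at least $1$. Otherwise $|ma_m|\ge p^2$ and Lemma~\ref{main} applies. It gives $I=0$ when $m=1$, and when $m\ge2$ we have $(m-1)p^{2/m}\le p^{m-2}\cdot p\le p^m$.
\end{proof}

\begin{cor}\label{second}
Let $A=\max_{1\le j\le n}|a_j|$. Then
$$
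|I|\le\frac{2p^n}{A^{1/n}}.
$$
\end{cor}

\begin{proof}
Put $\lambda=\max_j|ja_j|\ge A/n$. Then $|I|\le p^n\lambda^{-1/n}$, trivially if $\lambda\le1$, and by Corollary~\ref{first} and $m\le n$ if $\lambda>1$. It remains to note that $n^{1/n}\le2$.
\end{proof}

Rescaling gives Rogers' main result \eqref{rogers}.

\begin{cor}\label{third}
If $a_n\neq0$, then for all $x_0\in\Q$ and $r\in\mathbb{Z}$,
$$
\left|\int_{|x-x_0|\le p^r}\chi(f(x))\,dx\right|\le\frac{2p^n}{|a_n|^{1/n}}.
$$
\end{cor}

\begin{proof}
The integral equals $p^r\int_{\Zp}\chi(f(x_0+p^{-r}u))\,du$, and the coefficient of $u^n$ in the new phase has norm $p^{rn}|a_n|$. Apply Corollary~\ref{second}.
\end{proof}

The proof of Lemma~\ref{main} takes two short steps. The first finds cancellation near any point where $f'$ is large and almost constant.

\begin{lem}\label{vanish}
Let $y\in\Q$ and $\delta>0$, and write $f'(y+h)=\sum_jg_jh^j$. Suppose that
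$$
|g_0|\delta\ge p^2\qquad\text{and}\qquad|g_j|\delta^j<|g_0|\quad\text{for all }j\ge1.
$$
Then $\chi(f(x))$ has integral zero over a ball with centre $y$ and radius at most $\delta$.
\end{lem}

\begin{proof}
Put $t=1/(pg_0)$, so that $|t|=p/|g_0|\le\delta/p$. Integrating the expansion of $f'$ term by term gives
$$
f(y+tu)=f(y)+\frac up+\sum_{j\ge1}\frac{g_jt^j}{g_0}\cdot\frac{u^{j+1}}{p(j+1)}.
$$
For $j\ge1$ we have $|g_jt^j/g_0|<p^{-j}\le1/(j+1)\le|j+1|$. So each coefficient in the sum has norm less than $p$, and therefore lies in $\Zp$. Hence $\chi(f(y+tu))=\chi(f(y))\chi(u/p)$ for $u\in\Zp$, and the integral over $y+t\Zp$ vanishes by \eqref{orth}.
\end{proof}

The second step shows that a polynomial is large and almost constant away from a few points.

\begin{lem}\label{divide}
Let $g(x)=\sum_jc_jx^j$ be a polynomial over $\Q$ with $c_d\ne0$ and $|c_j|<|c_d|$ for all $j>d$, and let $0<\delta\le1$. Then there are $z_1,\dots,z_d\in\Zp$ with the following property. If $y\in\Zp$ and $|y-z_i|>\delta$ for every $i$, then the coefficients of $g(y+h)=\sum_jg_jh^j$ satisfy
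$$
|g_0|\ge|c_d|\delta^d\qquad\text{and}\qquad|g_j|\delta^j<|g_0|\quad\text{for all }j\ge1.
$$
\end{lem}

\begin{proof}
We induct on $d$. When $d=0$, every coefficient of $g(y+h)-c_0$ is a $\Zp$-linear combination of $c_1,c_2,\dots$, and so has norm less than $|c_0|$. Thus $|g_0|=|c_0|>|g_j|$ for $j\ge1$, which suffices.

When $d\ge1$, let $z=z_d$ minimise $|g|$ on the compact set $\Zp$, and divide:
$$
g(x)=g(z)+(x-z)q(x).
$$
The coefficient of $x^k$ in $q$ is $c_{k+1}+c_{k+2}z+\cdots$. Its norm is $|c_d|$ for $k=d-1$ and is smaller for $k>d-1$. So the inductive hypothesis applies to $q$ and supplies $z_1,\dots,z_{d-1}$.

Take $y$ as in the statement and write $q(y+h)=\sum_jq_jh^j$. Since $|g(z)|\le|g(y)|$,
$$
|g_0|\ge|g(y)-g(z)|=|y-z||q_0|\ge\delta\cdot|c_d|\delta^{d-1}.
$$
For $j\ge1$ we have $g_j=(y-z)q_j+q_{j-1}$. As $|q_j|\delta^j<|q_0|$, $|q_{j-1}|\delta^{j-1}\le|q_0|$ and $\delta<|y-z|$, it follows that
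$$
|g_j|\delta^j\le\max\bigl\{|y-z||q_j|\delta^j,\ |q_{j-1}|\delta^j\bigr\}<|y-z||q_0|\le|g_0|,
$$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
Let $\delta=(p^2/|ma_m|)^{1/m}\le1$. Apply Lemma~\ref{divide} to $g=f'$, with $d=m-1$ and $c_d=ma_m$, and put
$$
E=\{y\in\Zp:|y-z_i|>\delta\ \text{ for }1\le i\le m-1\}.
$$
At each $y\in E$ we have $|g_0|\delta\ge|ma_m|\delta^m=p^2$ and $|g_j|\delta^j<|g_0|$ for $j\ge1$. By Lemma~\ref{vanish}, $\chi(f(x))$ has integral zero over a ball $B_y$ with centre $y$ and radius at most $\delta$, and $B_y\subset E$ by the ultrametric inequality.

Finitely many of the $B_y$ cover the compact set $E$. Since balls are nested or disjoint, the maximal ones among these partition $E$, so the integral over $E$ is zero. The rest of $\Zp$ is a union of $m-1$ balls of radius $\delta$, and therefore $|I|\le(m-1)\delta$.
\end{proof}

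\end{document}
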